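\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\overline{\mathbb{P}}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bK}{\overline{\mathcal{K}}}
\newcommand{\bS}{\overline{\mathcal{E}}}
\newcommand{\bxi}{\overline{\xi}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Conditioned ancestral lines in the historical Moran model:\\ a pathwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
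\noindent We study the ancestry of a sample from a finite Moran population with finitely many types, selection and type-dependent mutation. Seidel proved that, given the types in the sample, its extended ancestral lines are distributed as the reversed paths of a transformed backward process. We give a short and elementary proof of this theorem for an arbitrary initial type distribution.

We construct the population from Poisson events under which the preimage of a product set of type configurations splits into at most two product sets. Going back in time and always keeping the set that contains the true configuration, we obtain a process that carries the ancestral lines path by path. Its path density can be written down directly, and it is the density of the transformed backward process.
\end{abstract}

\tableofcontents

\section{Introduction}
Under selection the genealogy of a sample depends on the types in the population, including the types of individuals that are not ancestral to the sample. A Markovian description of the genealogy backwards in time therefore has to keep some information about these individuals.

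We consider a Moran model in which $N$ individuals occupy $N$ \emph{life-sites} and are subject to two mechanisms.
\begin{enumerate}
\item \textbf{(Mutation)} Types change according to an arbitrary stochastic matrix.
\item \textbf{(Resampling with selection)} Each pair meets at rate $1$, and a child of one member replaces the other. The fitter member is more likely to be the parent.
\end{enumerate}
The \emph{extended ancestral line} of an individual lists the type and the life-site of its ancestor at all earlier times. Seidel \cite{Sei15} introduced these lines and their forward evolution, the \emph{historical Moran model} (\textbf{HMM}), together with a finite Markov chain called the \emph{backward process} (\textbf{BP}). His main result, the \emph{strong stochastic representation} \cite[Theorem 4]{Sei15}, identifies the law of the lines of a sample, given its types, with the law of the reversed first component of a transformed BP. Earlier descriptions of typed genealogies in equilibrium, related to the ancestral selection graph \cite{KN97}, are found in \cite{F02}, \cite{SD03} and \cite{EG09}.

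The proof in \cite{Sei15}, the only one we know of, works with martingale problems for two path-valued processes. It establishes a Feynman-Kac duality between them by comparing their generators on a class of integral functionals of paths, for twelve kinds of transitions.
\medskip

The proof given here uses only Poisson processes and the path density of a finite Markov chain. It has three steps.
\begin{enumerate}
\item We realize resampling by \emph{contests}: site $i$ replaces site $j$ if its type reaches a threshold, and otherwise $j$ replaces $i$. Contests and potential mutations arrive at rates that do not depend on the population.
\item A state of the BP specifies a \emph{box}, that is, a product set of type configurations. The preimage of a box under one event splits into at most two boxes, on each of which the sites and types of the ancestors are fixed. These boxes are the transitions of the BP.
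\item We read the events backwards and keep the box containing the true configuration. Given the events, a possible sequence of boxes is followed exactly when the initial configuration lies in the last box. This yields the law of the whole path.
\end{enumerate}
The argument also gives a coupling: the transformed BP, including its second component, is a function of the graphical representation of the HMM (Theorem \ref{ThmPath}).
\medskip

Several ingredients are borrowed. Graphical representations go back to Harris \cite{H78}, and Sturm and Swart \cite{SS18} derive pathwise duals systematically from preimages. Closest to our second step are the set-valued duals of Dawson and Greven \cite{DG11} for Fleming-Viot processes. They use sums of products of indicators, level sets of the fitness function and mutation jumps acting on sets, and they have a genealogical interpretation. Our contest is a finite-population analogue of their selection operation. Baake, Cordero and Dopmeyer \cite{BCD26} propagate typed configurations backwards through the graphical representation of a two-type Moran model to obtain a factorial moment duality. The decomposition of the resampling rate by fitness levels is used in \cite{Sei15} to motivate the BP, and following one branch at the cost of an exponential weight is the familiar many-to-one idea (see \cite{Ban21} for interacting populations). Our contribution is the observation that a suitable choice of events produces exactly Seidel's BP and his weight, so that his theorem follows pathwise. No result from these papers is used in the proofs.

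Section \ref{secModels} recalls the two models and Section \ref{secResults} states the theorem. Section \ref{secTool} describes the coupling, and Section \ref{secProofs} contains the proofs.

\section{Formulation of the models}\label{secModels}
Let $I=\{1,\dots,N\}$ be the set of life-sites and $K=\{0,\dots,d-1\}$, $d\ge2$, the set of types. The parameters are a mutation rate $B\ge0$, a stochastic matrix $b$ on $K$, a selection coefficient $S\in[0,N]$ and fitness values $0=\chi(0)<\dots<\chi(d-1)=1$. We put $\sigma=S/(2N)\le\frac12$. Throughout we fix a sample $J\subset I$, a time horizon $T>0$ and an arbitrary distribution $\mu^*$ on $K^I$.

\subsection{The historical Moran model (HMM)}
\begin{Definition}[HMM]\label{DefHMM}
The right-continuous type configuration $(Z_r)_{r\in[-T,0]}$ takes values in $K^I$, and $Z_{-T}$ has law $\mu^*$. In configuration $z$ the following transitions occur.
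\begin{enumerate}
\item \textbf{(Mutation)} For $i\in I$ and $v\ne z_i$, the type at $i$ changes to $v$ at rate $Bb(z_i,v)$.
\item \textbf{(Resampling)} For $i\ne j$, the \emph{replacement} $i\to j$ occurs at rate $\frac12+\sigma[\chi(z_i)-\chi(z_j)]$. It puts a child of the individual at $i$, of type $z_i$, on the site $j$.
\end{enumerate}
For $l\in J$ let $\alpha_l(r)$ be the site at time $r$ of the ancestor of the individual at $l$ at time $0$. Thus $\alpha_l$ is the right-continuous step function with $\alpha_l(0)=l$ that jumps only as follows: $\alpha_l(r-)=i$ if the replacement $i\to\alpha_l(r)$ occurs at time $r$. The \emph{extended ancestral lines} of $J$ are
\[
\Lambda_r=\big(Z_{r,\alpha_l(r)},\,\alpha_l(r)\big)_{l\in J}\in(K\times I)^J,\qquad r\in[-T,0].
\]
\end{Definition}
We write $\PP$ and $\EE$ for probability and expectation in this model. It is the jump process of \cite[Definition 2.1]{Sei15}, where $\Lambda$ is denoted by $((X_T)^{\mathcal D}_{l,r})_{r\in[-T,0],\,l\in J}$. The characterization of this process by a martingale problem is a separate result of \cite{Sei15}, which we neither need nor reprove.

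\subsection{The backward process (BP)}
A state of the BP is a pair $y=(a,A)$, where $a\in I^J$ and $A=(A_i)_{i\in I}$ is a family of non-empty subsets of $K$. The sites $a_l$, $l\in J$, are called \emph{occupied} and the others \emph{active}. We require that $A_i$ is a singleton whenever $i$ is occupied. Let $\bS$ be the finite set of all states. To a state $y$ we attach
\[
[y]=\prod_{i\in I}A_i\subset K^I\quad\textbf{(box)},\qquad
y^J=(u_l,a_l)_{l\in J}\ \text{ with }A_{a_l}=\{u_l\}\quad\textbf{(first component)}.
\]
For $\xi\in K^J$ let $\bxi$ be the state with $a_l=l$ and $A_l=\{\xi_l\}$ for $l\in J$, and $A_i=K$ for $i\notin J$. Then $Z_0\in[\bxi]$ means that the sample has the types $\xi$.

We use two modifications of a state $y$.
\begin{itemize}
\item $y^{i;D}$ is obtained by setting $A_i:=D$.
\item $y^{i\to j;D,D'}$ is obtained by setting $A_i:=D$ and $A_j:=D'$, and moving every $a_l$ that equals $j$ to $i$.
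\end{itemize}
We abbreviate $C_{ij}=A_i\cap A_j$, and for $D\subset K$ we write $D_{\ge w}=\{u\in D:u\ge w\}$ and $D_{<w}=\{u\in D:u<w\}$.

\begin{Definition}[BP]\label{DefBP}
The BP is the Markov chain $(\bX_t)_{t\ge0}$ on $\bS$ with the following transitions from $y=(a,A)$.
\begin{enumerate}
\item \textbf{(Reversal of mutation)} For $i\in I$ and $u\ne v$, at rate $Bb(u,v)$ it jumps to
\begin{itemize}
\item[(M1)] $y^{i;\{u\}}$ if $i$ is occupied and $A_i=\{v\}$;
\item[(M2)] $y^{i;A_i\cup\{u\}}$ if $i$ is active, $u\notin A_i$ and $v\in A_i$;
\item[(M3)] $y^{i;A_i\setminus\{u\}}$ if $i$ is active, $u\in A_i$, $v\notin A_i$ and $|A_i|>1$.
\end{itemize}
\item \textbf{(Reversal of resampling)} For each ordered pair $i\ne j$ with $C=C_{ij}\notin\{\emptyset,K\}$ it jumps to
\begin{itemize}
\item[(R1)] $y^{i\to j;C,K}$ at rate $\frac12+\sigma[\chi(\min C)-1]$;
\item[(R2)] $y^{i\to j;C,K_{<w}}$ at rate $\sigma[\chi(w)-\chi(w-1)]$, for each $w\in\{1,\dots,d-1\}$;
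\item[(R3)] $y^{i\to j;C_{\ge v},K}$ at rate $\sigma[\chi(v)-\chi(\max C_{<v})]$, for each $v\in C\setminus\{\min C\}$.
\end{itemize}
\end{enumerate}
Rates with the same target are added, and the resulting rate from $y$ to $y'$ is $\bK(y,y')$. We write $\bP_y$ and $\bE_y$ for the law and expectation of the BP started in $y$. The \emph{Feynman-Kac function} is
\begin{equation}\label{eqV}
\begin{split}
V(y)={}&B\sum_{\substack{i\text{ occupied}\\A_i=\{x\}}}\Big(\sum_{u\in K}b(u,x)-1\Big)
-B\sum_{\substack{i\text{ active}\\A_i=\{x\}}}\ \sum_{v\ne x}b(x,v)\\
&+\sum_{\substack{i\ne j\\C_{ij}\notin\{\emptyset,K\}}}\Big(\frac12+\sigma\chi(\max C_{ij})\Big)
-\sum_{\substack{i\ne j\\C_{ij}\ne K}}\frac12 .
\end{split}
\end{equation}
\end{Definition}

\begin{Remark}[Comparison of notation]
This is \cite[Definition 2.3]{Sei15}, with the mark of a partition element stored as a singleton at its location. The rules (M1)--(M3) are the rules 1(a), 1(b)i and 1(b)ii there. The groups 2(a), 2(b), 2(c) and 2(d) are (R1)--(R3) in the cases where both sites, only $j$, only $i$, and neither site is occupied. In the first three cases $C$ is a singleton and (R3) is void. Splitting the sums over pairs in (\ref{eqV}) in the same way gives the function $V$ of \cite[Subsection 3.1]{Sei15}, where $\chi(\max\emptyset)$ is read as $0$. The duality function $H^*$ used there is $\one\{z\in[y]\}$.

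A state in \cite{Sei15} also retains, at each occupied site, the set last stored there. This entry has no influence on the rates, on $V$, on $H^*$ or on the first component, and it is overwritten when the site is vacated. Omitting it therefore does not change the theorem.
\end{Remark}

\section{Formulation of the results}\label{secResults}
\subsection{The transformed BP}
For $t\in[0,T]$ and $y\in\bS$ set
\[
W_t=\mu^*([\bX_t])\exp\Big(\int_0^tV(\bX_s)\,ds\Big),\qquad h^T(t,y)=\bE_y[W_{T-t}].
\]
\begin{Definition}[Transformed BP]
If $h^T(0,y)>0$, then $\bP^{h^T}_y$ is the law on paths $(\bX_t)_{t\in[0,T]}$ with density $W_T/h^T(0,y)$ with respect to $\bP_y$.

If $\mu^*$ is stationary for the type configuration and $h(y):=\mu^*([y])>0$ for all $y$, then $\bP^h_y$ is the law of the Markov chain with rates $\bK(x,x')h(x')/h(x)$ started in $y$.
\end{Definition}
The second chain is a compensated $h$-transform in the sense of \cite{FS04}. The next proposition, which corresponds to parts of \cite[Proposition 3.1 and Theorem 3]{Sei15}, connects the two laws.

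\begin{Proposition}[Dynamics of the transformed BP]\label{PropDyn}
We have $h^T(t,y)=\PP(Z_{-t}\in[y])$ for all $t\in[0,T]$ and $y\in\bS$. If $h^T>0$ on $[0,T)\times\bS$, then the following holds.
\begin{enumerate}[a)]
\item \textbf{(Time-inhomogeneous)} Under $\bP^{h^T}_y$ the path is a Markov chain whose rate from $x$ to $x'\ne x$ at time $t<T$ is $\bK(x,x')h^T(t,x')/h^T(t,x)$.
\item \textbf{(Time-homogeneous)} If $\mu^*$ is stationary, then $h^T(t,\cdot)=h$, and $\bP^{h^T}_y$ is the restriction of $\bP^h_y$ to paths on $[0,T]$.
\end{enumerate}
\end{Proposition}

\subsection{Strong stochastic representation}
For a right-continuous step function $\omega$ on $[0,T]$ let $\mathbb F_T(\omega)$ be its right-continuous reversal, that is, $\mathbb F_T(\omega)_{-t}=\omega_{t-}$ with $\omega_{0-}:=\omega_0$.

\begin{Theorem}[Strong stochastic representation, {\cite[Theorem 4]{Sei15}}]\label{ThmMain}
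Let $\xi\in K^J$ satisfy $h^T(0,\bxi)>0$, or equivalently $\PP((Z_{0,l})_{l\in J}=\xi)>0$. Then
\begin{equation}\label{eqMain}
\PP\big(\Lambda\in\cdot\ \big|\ (Z_{0,l})_{l\in J}=\xi\big)
=\bP^{h^T}_{\bxi}\big(\mathbb F_T((\bX^J_t)_{t\in[0,T]})\in\cdot\,\big).
\end{equation}
If $\mu^*$ is stationary and $h>0$, then (\ref{eqMain}) also holds with $\bP^h_{\bxi}$ in place of $\bP^{h^T}_{\bxi}$.
\end{Theorem}
In \cite{Sei15} it is assumed that $h^T>0$ on all of $[0,T)\times\bS$. This implies our hypotheses in both cases.

\section{The key tool: following a box backwards}\label{secTool}
\subsection{A graphical representation}
Put $\rho_0=\frac12-\sigma$ and $\rho_w=\sigma[\chi(w)-\chi(w-1)]$ for $1\le w\le d-1$. These numbers are non-negative, and
\begin{equation}\label{eqRho}
\sum_{w\le u}\rho_w=\frac12+\sigma[\chi(u)-1],\qquad
\sum_{w>u}\rho_w=\sigma[1-\chi(u)],\qquad\sum_{w\in K}\rho_w=\frac12 .
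\end{equation}
We use two kinds of \emph{events} $e$, each with a rate $q_e$ and an effect on the current configuration $z$.
\begin{enumerate}
\item \textbf{(Potential mutation)} For $i\in I$ and $u\ne v$, the event $\mathsf m(i,u,v)$ has rate $Bb(u,v)$. If $z_i=u$, the type at $i$ becomes $v$. Otherwise nothing happens.
\item \textbf{(Contest)} For $i\ne j$ and $w\in K$, the event $\mathsf c(i,j,w)$ has rate $\rho_w$. It causes the replacement $i\to j$ if $z_i\ge w$, and the replacement $j\to i$ if $z_i<w$.
\end{enumerate}
Let the events occur on $(-T,0)$ according to independent Poisson processes, independent of $Z_{-T}$, and let $\lambda=\sum_eq_e$ be their total rate. Mutations then have the rates required in Definition \ref{DefHMM}. The replacement $i\to j$ is caused by $\mathsf c(i,j,w)$ with $w\le z_i$ and by $\mathsf c(j,i,w)$ with $w>z_j$. By (\ref{eqRho}) its rate is
\[
\sum_{w\le z_i}\rho_w+\sum_{w>z_j}\rho_w=\frac12+\sigma[\chi(z_i)-\chi(z_j)].
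\]
So this is a construction of the HMM, and we use it from now on. We write $e(z)$ for the configuration produced from $z$ by $e$.

\subsection{Predecessors of a state}
\begin{Definition}[Predecessors]\label{DefPred}
For an event $e$ and a state $y=(a,A)$, the set $\Pi_e(y)$ consists of the following states. A candidate that contains an empty set is discarded.
\begin{enumerate}
\item Let $e=\mathsf m(i,u,v)$. Put $D=A_i\cup\{u\}$ if $v\in A_i$, and $D=A_i\setminus\{u\}$ if $v\notin A_i$. If $i$ is active, take $y^{i;D}$. If $i$ is occupied, take $y^{i;\{x\}}$ for each $x\in D$.
\item Let $e=\mathsf c(i,j,w)$ and $C=C_{ij}$. If $C=K$, take $y$. Otherwise take
\[
y^{i\to j;\,C_{\ge w},\,K}\qquad\text{and}\qquad y^{j\to i;\,C,\,K_{<w}} .
\]
\end{enumerate}
\end{Definition}
These belong to $\bS$, because $|C|\le1$ whenever $i$ or $j$ is occupied. The first lemma says that predecessors undo an event, and the second that they generate the BP.

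\begin{Lemma}[Splitting]\label{LemSplit}
Let $e$ be an event and $y=(a,A)\in\bS$.
\begin{enumerate}[a)]
\item The boxes $[y']$, $y'\in\Pi_e(y)$, form a partition of $\{z:e(z)\in[y]\}$.
\item Let $y'=(a',A')\in\Pi_e(y)$ and let $e$ act on a configuration $z\in[y']$. Then the individual at $a_l$ just after the event has its ancestor at $a'_l$ just before the event, for every $l\in J$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}[Rates]\label{LemRates}
Let $k(y,y')=\sum_eq_e\one\{y'\in\Pi_e(y)\}$. Then
\[
k(y,y')=\bK(y,y')\quad\text{for }y'\ne y,\qquad\text{and}\qquad\sum_{y'\in\bS}k(y,y')=\lambda+V(y).
\]
\end{Lemma}

\subsection{Pathwise representation}
List the events backwards: $e_1,\dots,e_n$ occur at the times $-t_1,\dots,-t_n$, where almost surely $0=t_0<t_1<\dots<t_n<t_{n+1}=T$. Let $z^m$ be the configuration on $[-t_{m+1},-t_m)$. Then
\[
z^0=Z_0,\qquad z^{m-1}=e_m(z^m),\qquad z^n=Z_{-T}.
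\]
Fix $y\in\bS$ and suppose that $Z_0\in[y]$. Put $y_0=y$. By Lemma \ref{LemSplit} a) we can define recursively
\begin{equation}\label{eqY}
y_m=\text{the unique element of }\Pi_{e_m}(y_{m-1})\text{ whose box contains }z^m .
\end{equation}
Let $Y=(Y_t)_{t\in[0,T]}$ be the step function that equals $y_m$ on $[t_m,t_{m+1})$, with $Y_T=y_n$.

\begin{Theorem}[Pathwise representation]\label{ThmPath}
Let $Y$ be constructed from $y\in\bS$ as above.
\begin{enumerate}[a)]
\item If $y=\bxi$, then $\Lambda=\mathbb F_T(Y^J)$ on $\{Z_0\in[\bxi]\}$.
\item For every bounded measurable function $F$ of paths on $[0,T]$,
\begin{equation}\label{eqPath}
\EE\big[F(Y);\,Z_0\in[y]\big]=\bE_y\big[F((\bX_t)_{t\in[0,T]})\,W_T\big].
\end{equation}
\end{enumerate}
\end{Theorem}

\section{Proofs}\label{secProofs}
\subsection{Proof of Lemma \ref{LemSplit}}
For $e=\mathsf m(i,u,v)$, the set $D$ consists of the types that $e$ sends into $A_i$. This gives a), and b) holds because no ancestor moves.

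Let $e=\mathsf c(i,j,w)$. Afterwards both $i$ and $j$ carry the type of the parent, and the other sites are unchanged. So $e(z)\in[y]$ if and only if the constraints at the other sites hold and
\[
\text{either}\quad z_i\ge w,\ z_i\in C\qquad\text{or}\qquad z_i<w,\ z_j\in C .
\]
If $C\ne K$, these disjoint alternatives are the two boxes in Definition \ref{DefPred}. The replacement is $i\to j$ on the first and $j\to i$ on the second, and $a$ has been moved accordingly. If $C=K$, the preimage is $[y]$. In this case neither site is occupied, since $d\ge2$, so no ancestor moves. \qed

\subsection{Proof of Lemma \ref{LemRates}}
We list the predecessors. At the same time we compute $\sum_eq_e(|\Pi_e(y)|-1)$, which equals $\sum_{y'}k(y,y')-\lambda$ and has to be identified with $V(y)$.

\emph{Mutation at an occupied site $i$ with $A_i=\{x\}$.} The event $\mathsf m(i,u,x)$ has the predecessors $y$ and $y^{i;\{u\}}$, the event $\mathsf m(i,x,v)$ has none, and the other events at $i$ have only $y$. This gives (M1). The contribution to the sum is $B\sum_{u\ne x}b(u,x)-B\sum_{v\ne x}b(x,v)$, which is the term for $i$ in the first sum of (\ref{eqV}).

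\emph{Mutation at an active site $i$.} We have $D\ne A_i$ if and only if exactly one of $u,v$ lies in $A_i$. This gives (M2) and (M3). There is one predecessor unless $A_i=\{u\}$, in which case there is none. This gives the second sum of (\ref{eqV}).

\emph{Contests.} Those with $C_{ij}=K$ have only the predecessor $y$ and contribute nothing. By (\ref{eqRho}) the total rate of the remaining contests is $\sum_{i\ne j,\,C_{ij}\ne K}\frac12$, the last sum of (\ref{eqV}). There are no predecessors if $C_{ij}=\emptyset$. For an ordered pair with $C=C_{ij}\notin\{\emptyset,K\}$, the predecessors that undo the replacement $i\to j$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
events & predecessor & rule\\\hline
$\mathsf c(i,j,w)$ with $w\le\min C$ & $y^{i\to j;C,K}$ & (R1)\\
$\mathsf c(j,i,w)$ for a fixed $w\ge1$ & $y^{i\to j;C,K_{<w}}$ & (R2)\\
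$\mathsf c(i,j,w)$ with $\max C_{<v}<w\le v$, for a fixed $v\in C\setminus\{\min C\}$ & $y^{i\to j;C_{\ge v},K}$ & (R3)\\\hline
\end{tabular}
\end{center}
By (\ref{eqRho}), the rates $\rho_w$ in each row add up to the rate of the rule named. Their total is $\sum_{w\le\max C}\rho_w+\sum_{w\ge1}\rho_w=\frac12+\sigma\chi(\max C)$, which gives the third sum of (\ref{eqV}). \qed

\subsection{Proof of Theorem \ref{ThmPath}}
a) By Lemma \ref{LemSplit} b) and induction on $m$, the ancestors of $J$ during $[-t_{m+1},-t_m)$ are at the sites recorded in $y_m$. Since $z^m\in[y_m]$, their types are the singletons at these sites. Hence $\Lambda_{-t}=y_m^J=Y^J_{t-}$ for $t\in(t_m,t_{m+1}]$. Also $\Lambda_0=\bxi^J=Y_0^J$.
\medskip

b) Condition on the events and their times, and fix any sequence $y_0=y,y_1,\dots,y_n$ with $y_m\in\Pi_{e_m}(y_{m-1})$ for $1\le m\le n$. Then
\[
Z_0\in[y]\text{ and (\ref{eqY}) produces this sequence}\quad\iff\quad Z_{-T}\in[y_n].
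\]
Indeed, the left side implies $z^n\in[y_n]$. Conversely, if $z^n\in[y_n]$, then Lemma \ref{LemSplit} a) gives successively $z^{n-1}\in[y_{n-1}],\dots,z^0\in[y_0]$, and the uniqueness in (\ref{eqY}) gives the left side. As $Z_{-T}$ is independent of the events, the sequence has conditional probability $\mu^*([y_n])$.

The events and their times have density $e^{-\lambda T}q_{e_1}\cdots q_{e_n}$. Summing over $e_1,\dots,e_n$, we find that the left side of (\ref{eqPath}) equals
\begin{equation}\label{eqSeries}
\sum_{n\ge0}\ \sum_{y_1,\dots,y_n\in\bS}\ \int\limits_{0<t_1<\dots<t_n<T}
F(\omega)\,\mu^*([y_n])\,e^{-\lambda T}\prod_{m=1}^nk(y_{m-1},y_m)\,dt_1\cdots dt_n,
\end{equation}
where $\omega$ is the step function that starts in $y$ and takes the value $y_m$ from time $t_m$ until the next listed time.

Jumps from a state to itself do not affect the law of a Markov chain. By Lemma \ref{LemRates} we may therefore run the BP with the rates $k$, including such jumps, and its total jump rate in a state $x$ is then $\lambda+V(x)$. Its jump times and successive states up to time $T$ have density
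\[
\exp\Big(-\lambda T-\int_0^TV(\omega_s)\,ds\Big)\prod_{m=1}^nk(y_{m-1},y_m).
\]
Multiplication by $F\,W_T$ cancels the integral of $V$ and gives the integrand in (\ref{eqSeries}). So the right side of (\ref{eqPath}) also equals (\ref{eqSeries}). \qed

\subsection{Proof of Proposition \ref{PropDyn}}
Apply (\ref{eqPath}) with $F\equiv1$ to the horizon $T-t$. This gives $h^T(t,y)=\PP(Z_{-t}\in[y])$ for $t<T$, and the case $t=T$ holds by definition. In particular $h^T$ is continuous in $t$.

Assume that $h^T>0$ on $[0,T)\times\bS$. For $0\le s\le t<T$ put
\[
Q_t(x,x')=\bE_x\Big[e^{\int_0^tV(\bX_r)dr};\,\bX_t=x'\Big],\qquad
p_{s,t}(x,x')=Q_{t-s}(x,x')\frac{h^T(t,x')}{h^T(s,x)} .
\]
By the Markov property of the BP, $Q$ is a semigroup and $Q_{t-s}h^T(t,\cdot)=h^T(s,\cdot)$, so the matrices $p_{s,t}$ are stochastic. The same property gives, for $0=s_0<\dots<s_n<T$ and $x_0=y$,
\begin{align*}
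\bP^{h^T}_y(\bX_{s_1}=x_1,\dots,\bX_{s_n}=x_n)
&=\frac{h^T(s_n,x_n)}{h^T(0,y)}\prod_{m=1}^nQ_{s_m-s_{m-1}}(x_{m-1},x_m)\\
&=\prod_{m=1}^np_{s_{m-1},s_m}(x_{m-1},x_m).
\end{align*}
Thus $\bX$ is Markov with transition matrices $p_{s,t}$. Since $Q_\varepsilon(x,x')=\varepsilon\bK(x,x')+O(\varepsilon^2)$ for $x'\ne x$, its rates are those in a).

If $\mu^*$ is stationary, then $h^T(t,y)=\mu^*([y])=h(y)$. Hence $p_{s,t}$ depends only on $t-s$, and it is the semigroup of the chain with rates $\bK(x,x')h(x')/h(x)$. Under both $\bP^{h^T}_y$ and $\bP^h_y$ there is almost surely no jump at time $T$, and b) follows. \qed

\subsection{Proof of Theorem \ref{ThmMain}}
The conditioning event is $\{Z_0\in[\bxi]\}$, and by Proposition \ref{PropDyn} its probability is $h^T(0,\bxi)$. Dividing (\ref{eqPath}) by this number shows that the conditional law of $Y$ is $\bP^{h^T}_{\bxi}$. Since $\Lambda=\mathbb F_T(Y^J)$ by Theorem \ref{ThmPath} a), this proves (\ref{eqMain}). The stationary case follows from Proposition \ref{PropDyn} b). \qed

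\end{document}
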